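\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\DeclareMathOperator{\Ai}{Ai}

\begin{document}
\title[KdV equation]{A short proof of classical solvability of the KdV equation with step-like data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{34L25, 37K15, 47B35}
\keywords{KdV equation, Marchenko equation, Hankel operators, Airy function.}

\begin{abstract}
We give a short proof of the theorem of Grudsky and Rybkin that the Korteweg-de Vries (KdV) equation has a global classical solution whenever the initial profile $q$ is essentially bounded below and $\int^{\infty}x^{5/2}|q(x)|\,dx<\infty$. The tools are the Marchenko equation for smooth compactly supported data, pointwise bounds on the Airy function, and the Fredholm alternative. The proof lowers the exponent $5/2$ to $5/4$.
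\end{abstract}
\maketitle

\section{Introduction}

The subject of this note is the initial value problem for the Korteweg-de Vries (KdV) equation
\begin{equation}
\begin{cases}
\partial_{t}u-6u\partial_{x}u+\partial_{x}^{3}u=0,\quad x\in\R,\ t>0,\\
u(x,0)=q(x).
\end{cases}
\label{KdV}
\end{equation}
For $q$ in the Schwartz class it is solved by the inverse scattering transform (IST) of Gardner, Greene, Kruskal and Miura \cite{GGKM}. A rough profile is smoothed by the flow if it decays at $+\infty$. One asks how much decay makes the solution \emph{classical}, that is, makes $\partial_t u$ and $\partial_x^j u$, $0\le j\le3$, continuous for $t>0$.

Cohen and Kappeler \cite{CK87} constructed a classical solution when $(1+|x|)q$ is integrable on the line and $x^{11/4}q$ is integrable at $+\infty$. Grudsky and Rybkin \cite{GR20}, building on \cite{Ryb11,GR15,GR18}, lowered $11/4$ to $5/2$ and required no decay at $-\infty$. Their solution is the limit of the solutions $u_b$ with the truncated data $q_b=q\mathbf 1_{(b,\infty)}$.

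We give $u_b$ the same meaning as \cite{GR20} does. By Killip and Visan \cite[Theorem 1.1]{KV}, the solution map of (\ref{KdV}) extends from Schwartz data to a continuous map $\R\times H^{-1}(\R)\to H^{-1}(\R)$, and $u_b$ is the orbit of $q_b\in L^1(\R)\subset H^{-1}(\R)$. This serves only to identify $u_b$; none of the estimates below depends on \cite{KV}.

\begin{theorem}[Main Theorem]\label{MainThm}
Let $q$ be real and locally integrable, and let
\begin{gather}
\sup_{|I|=1}\int_{I}\max(-q(x),0)\,dx<\infty,\label{cond1}\\
\int_0^{\infty}(1+x)^{N}|q(x)|\,dx<\infty\quad\text{for some }N\geq5/4,\label{cond2}
\end{gather}
where $I$ runs over intervals. Then every $u_b$ is a classical solution, and there is exactly one classical solution $u$ of the KdV equation for which
\begin{equation}
u(x,t)=\lim_{b\rightarrow-\infty}u_{b}(x,t)\label{convergence}
\end{equation}
uniformly on compact subsets of $\R\times\R_{+}$.
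\end{theorem}

The case $N\ge5/2$ is the main theorem of \cite{GR20}. Here, as there, uniqueness refers to solutions with the property (\ref{convergence}).

The only earlier proof known to us is the original one. It works with the Dyson formula $u=-2\partial_x^2\log\det(1+\HH)$ and differentiates the Hankel operator $\HH$ five times in trace norm. This takes a special representation of the reflection coefficient, a Darboux transform, pseudoanalytic continuation, and the main result of \cite{GR18}. The last rests on Peller's trace class criterion and on steepest descent with coalescing poles and stationary points. The limit $b\to-\infty$ is taken through the Titchmarsh-Weyl function. That the limiting determinant has no zeros is a theorem of \cite{GR15}, proved by means of the Sarason algebra.

None of this is needed below. We do scattering theory only for $C_c^\infty$ potentials and prove one convergence statement, Theorem \ref{stability}. It yields at once the regularity of $u_b$, the limit (\ref{convergence}), and the equation for $u$. There are three steps.

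First, at $t=0$ the derivative of the Marchenko kernel solves a Volterra equation whose right-hand side is the potential, so it inherits (\ref{cond2}). Condition (\ref{cond1}) keeps the growth of the kernel at $-\infty$ exponential, in a weak sense. Second, the kernel evolves by convolution with the Airy function. The decay of $\Ai$ at $+\infty$ absorbs the exponential growth, and the bound $\Ai'''(x)=O(|x|^{5/4})$ at $-\infty$ accounts for the exponent. Third, we solve the Marchenko equation in $L^1$ and $L^\infty$. The inequality $1+\HH\ge0$ survives the limit, and it forces invertibility: the shifts of a null vector would give a compact operator an infinite-dimensional eigenspace with eigenvalue $1$.

Several ingredients are borrowed. Truncation at $-\infty$ comes from \cite{Ryb11,GR15,GR20}, where the finiteness of the total mass of the norming constants also appears. The Volterra equation is the trace formula of Deift and Trubowitz \cite{DT}, and the bound (\ref{F bound}) drawn from it is classical \cite{DT,March}. The Airy function is an old tool for studying the Marchenko kernel \cite{Cohen78,Sachs,CK87}. Shifting extremal vectors of a Hankel operator is familiar from Adamyan-Arov-Krein theory \cite{AAK}, although we have not met Theorem \ref{shift} in the literature. Determinants are also avoided in Rybkin's recent papers \cite{Ryb23,Ryb26}, which concern data decaying at both ends; the latter, too, approximates the data and identifies the limit by well-posedness. What we believe to be new is the use of Theorem \ref{shift}, the $L^1$--$L^\infty$ argument that gives $5/4$, and the resulting short proof.

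After fixing notation in Section \ref{notation}, we take the three steps in Sections \ref{kernel}, \ref{airy} and \ref{HO}. Section \ref{main} proves Theorem \ref{MainThm} and then, as by-products, treats higher smoothness, the initial condition and the Dyson formula. Section \ref{conclusions} contains closing remarks.

\section{Notations\label{notation}}

We write $\R_+=(0,\infty)$ and $\langle f,g\rangle=\int_0^\infty fg$. Operators act on spaces of real functions. The space $L^1_N(S)$ has the norm $\int_S(1+|x|)^N|f(x)|\,dx$. We put $\widehat f(k)=\int f(y)e^{2iky}dy$, so that $\|\widehat f\|_2^2=\pi\|f\|_2^2$. Constants $C$ never depend on the index $n$ of a sequence.

The Hankel operator with kernel $f$ is
\[
(\HH(f)g)(y)=\int_0^\infty f(y+z)g(z)\,dz,\qquad y>0 .
\]
It is symmetric with respect to $\langle\cdot,\cdot\rangle$, and by Young's inequality, for $1\le p\le\infty$,
\begin{equation}
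\|\HH(f)\|_{L^p\to L^p}\le\|f\|_{L^1(\R_+)},\qquad
\|\HH(f)\|_{L^1\to L^\infty}\le\|f\|_{L^\infty(\R_+)}.\label{young}
\end{equation}

\section{The structure of the Marchenko kernel\label{kernel}}

We first state what we use from the classical IST; see \cite{DT}, \cite[Chapters 3 and 4]{March} and \cite{Tanaka}. Let $v\in C_c^\infty(\R)$ be real and let $U(x,t)$ be the Schwartz solution of KdV with data $v$. The operator $-\partial_x^2+v$ has finitely many eigenvalues $-\kappa_\nu^2$, $\kappa_\nu>0$, with right norming constants $c_\nu>0$. Its right reflection coefficient $R$ is a Schwartz function with $R(-k)=\overline{R(k)}$ and $|R|\le1$. The Marchenko kernel is the real function
\begin{equation}
\Omega(s,t)=\frac1\pi\int_\R R(k)e^{i(8k^3t+2ks)}dk+2\sum_\nu c_\nu e^{8\kappa_\nu^3t-2\kappa_\nu s}.\label{Omega}
\end{equation}
Write the right Jost solution for $U(\cdot,t)$ as $e^{ikx}\big(1+\int_0^\infty B(x,y,t)e^{2iky}dy\big)$. Then $B$ is real and smooth, and it decays rapidly with its derivatives as $y\to\infty$, locally uniformly in $(x,t)$. It satisfies
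\begin{gather}
B(x,y,t)+\Omega(x+y,t)+\int_0^\infty\Omega(x+y+z,t)B(x,z,t)\,dz=0,\quad y\ge0,\label{March}\\
U(x,t)=-\partial_xB(x,0,t).\label{recover}
\end{gather}
At $t=0$ we write $F=\Omega(\cdot,0)$ and $B(x,y)=B(x,y,0)$. The latter is obtained by successive approximations from
\begin{equation}
B(x,y)=\int_{x+y}^\infty v(s)\,ds+\int_0^y\int_{x+y-z}^\infty v(s)B(s,z)\,ds\,dz.\label{Volterra}
\end{equation}

Call a sequence of real $v_n\in C_c^\infty(\R)$ \emph{admissible} if
\begin{itemize}
\item[(a)] $v_n$ converges almost everywhere;
\item[(b)] $|v_n|\le g$ for one function $g$ that lies in $L^1_{5/4}(a,\infty)$ for every real $a$;
\item[(c)] $\int_I\max(-v_n,0)\le M$ for one $M>0$ and all unit intervals $I$.
\end{itemize}
Objects attached to $v_n$ carry the index $n$.

\begin{proposition}[The kernel at $t=0$]\label{on F}
Let $(v_n)$ be admissible.

\textup{(i)} For every $a$, $F_n'$ converges in $L^1_{5/4}(a,\infty)$ and $F_n$ converges uniformly on $[a,\infty)$.

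\textup{(ii)} Put $\mu=2M+3$. If $\ell\ge0$ and $\varphi\in C^1(\R)$ vanishes on $[-\ell,\infty)$ and obeys $|\varphi(y)|+|\varphi'(y)|\le e^{\mu y}$, then $\left|\int F_n\varphi\right|\le Ce^{-\ell}$, with $C$ independent of $\ell$ and $\varphi$.
\end{proposition}

\begin{proof}
(i) Omit $n$ for a moment and write $B=B(x,\cdot)$ and $F_x=F(x+\cdot)$. Equation (\ref{March}) and its $x$-derivative read
\[
(1+\HH(F_x))B=-F_x,\qquad(1+\HH(F_x))\partial_xB=-F_x'-\HH(F_x')B.
\]
By symmetry, $\langle F_x,\partial_xB\rangle=\langle B,F'_x+\HH(F'_x)B\rangle$. At $y=0$, (\ref{March}) says that $-B(x,0)=F(x)+\langle F_x,B\rangle$. Differentiating and using (\ref{recover}), we get
\[
v(x)=F'(x)+2\langle F_x',B\rangle+\langle B,\HH(F_x')B\rangle .
\]
In other words,
\begin{equation}
v=F'+\DD F',\qquad(\DD f)(x):=\int_0^\infty D(x,y)f(x+y)\,dy,\label{trace}
\end{equation}
where $D(x,y)=2B(x,y)+\int_0^yB(x,z)B(x,y-z)\,dz$.

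Let $\sigma(x)=\int_x^\infty g$ and $\gamma(x)=\int_x^\infty\sigma$, which are finite by (b). The $m$th term, $m\ge0$, of the series obtained by iterating (\ref{Volterra}) for $v_n$ is bounded by $\sigma(x+y)\gamma(x)^m/m!$. Indeed, $s+z\ge x+y$ in the double integral, so this bound for one term bounds the next by
\[
\sigma(x+y)\int_x^{x+y}\sigma(r)\frac{\gamma(r)^m}{m!}\,dr\le\sigma(x+y)\frac{\gamma(x)^{m+1}}{(m+1)!}.
\]
Thus $|B_n(x,y)|\le\sigma(x+y)e^{\gamma(x)}$, and $B_n$ converges pointwise by (a) and dominated convergence, applied term by term. Hence $D_n$ converges pointwise, and $|D_n(x,y)|\le K\sigma(x)$ for $x\ge a$, where $K=2e^{\gamma(a)}+\gamma(a)e^{2\gamma(a)}$. By induction on $m\ge1$,
\[
|\DD_n^mf(x)|\le K\sigma(x)\frac{(K\gamma(x))^{m-1}}{(m-1)!}\int_x^\infty|f|,\qquad x\ge a .
\]
So (\ref{trace}) gives $F_n'=\sum_{m\ge0}(-\DD_n)^mv_n$ and
\begin{equation}
|F_n'-v_n|\le C\sigma^2\quad\text{on }[a,\infty).\label{F bound}
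\end{equation}
Dominated convergence, again term by term, shows that $F_n'$ converges almost everywhere. On $[a,\infty)$ the function $(1+|x|)^{5/4}\sigma$ is bounded and $\sigma$ is integrable. Therefore the majorant $g+C\sigma^2$ of $|F_n'|$ is in $L^1_{5/4}(a,\infty)$, and $F_n'$ converges in that space. Finally, $F_n(x)=-\int_x^\infty F_n'$.

(ii) For $\psi\in H^1(\R)$ and a unit interval $I$,
\[
\sup_I\psi^2\le\int_I(\psi^2+2|\psi\psi'|)\le\frac1M\int_I\psi'^2+(1+M)\int_I\psi^2 .
\]
Using (c) and summing over $I=[j,j+1]$, we find $-\partial_x^2+v_n\ge-M(1+M)$. Hence $2\kappa_\nu\le\mu-1$ for all $\nu$ and $n$.

Let $F_n^c$ and $F_n^d$ be the integral and the sum in (\ref{Omega}) at $t=0$. Since $|R_n|\le1$,
\begin{equation}
\Big|\int F_n^c\psi\Big|\le\frac1\pi\|\widehat\psi\|_1\le C\|\psi\|_{H^1}.\label{Fc}
\end{equation}
The function $F_n^d$ is nonnegative and nonincreasing. Fix $\psi\ge0$ in $C_c^\infty(-1,0)$ with integral $1$. By (i) and (\ref{Fc}),
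\[
F_n^d(0)\le\int F_n^d\psi=\int F_n\psi-\int F_n^c\psi\le C .
\]
Consequently $0\le F_n^d(y)\le Ce^{-(\mu-1)y}$ for $y\le0$, and $|\int F_n^d\varphi|\le Ce^{-\ell}$. The same bound for $F_n^c$ follows from (\ref{Fc}) with $\psi=\varphi$.
\end{proof}

\section{Convolution with the Airy function\label{airy}}

We need the following standard facts \cite[\S\S9.7, 9.10]{DLMF}. For every $j\ge0$, $\Ai^{(j)}(x)$ decays faster than any exponential as $x\to+\infty$, and
\begin{equation}
\Ai^{(j)}(x)=O(|x|^{j/2-1/4}),\qquad x\to-\infty .\label{Ai}
\end{equation}
(The cases $j\ge2$ follow from $j=0,1$ and $\Ai''=x\Ai$.) The function $\int_x^\infty\Ai$ is bounded, and $\int_\R\Ai(x)e^{px}dx=e^{p^3/3}$ for $p>0$.

For $t>0$ let
\[
A_t(x)=(3t)^{-1/3}\Ai\big((3t)^{-1/3}x\big),\qquad E_t(x)=-\int_x^\infty A_t .
\]
Then
\begin{equation}
\Omega(\cdot,t)=A_t*F.\label{conv}
\end{equation}
For the integral in (\ref{Omega}) this holds because $A_t$ is the fundamental solution of $\partial_t+\partial_s^3$. For the sum it is the identity $\int A_t(x)e^{2\kappa x}dx=e^{8\kappa^3t}$.

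We measure the kernel in the norm
\begin{equation}
\|f\|_{X_a}=\sum_{j=0}^{2}\|f^{(j)}\|_{L^1(a,\infty)}+\sum_{j=0}^{4}\|f^{(j)}\|_{L^\infty(a,\infty)}.\label{norm}
\end{equation}

\begin{proposition}[The kernel at $t>0$]\label{on Omega}
If $(v_n)$ is admissible, then there is a function $\Omega$ on $\R\times\R_+$ such that $\|\Omega_n(\cdot,t)-\Omega(\cdot,t)\|_{X_a}\to0$ for every $a$, uniformly for $t$ in compact subsets of $\R_+$.
\end{proposition}

\begin{proof}
Fix $a$ and a compact set of times. For $x\le0$, $|E_t^{(j)}(x)|$ is at most $C(1+|x|)^{1/4}$ if $j\le2$ and at most $C(1+|x|)^{5/4}$ if $j\le4$. For $x\ge0$ it is at most $Ce^{-x}$. Since $s-y\ge-|a|-|y|$ for $s\ge a$, we obtain
\begin{equation}
\|E_t(\cdot-y)\|_{X_a}\le C(1+|y|)^{5/4}.\label{E}
\end{equation}
For a Schwartz function $f$ we have $A_t*f=E_t*f'$, and so
\begin{equation}
\|A_t*f\|_{X_a}\le C\|f'\|_{L^1_{5/4}(\R)}.\label{right}
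\end{equation}

Take a smooth $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[0,\infty)$, and put $\chi_\ell=\chi(\cdot+\ell)$ for $\ell\ge0$. By (\ref{conv}),
\[
\Omega_n(\cdot,t)=A_t*(\chi_\ell F_n)+A_t*((1-\chi_\ell)F_n).
\]
For fixed $\ell$ the first term is a Cauchy sequence in $X_a$, uniformly in $t$, by (\ref{right}) and Proposition \ref{on F}(i). For $j\le4$, the $j$th derivative of the second term at $s$ equals $\int F_n\varphi$, where
\[
\varphi(y)=(1-\chi_\ell(y))A_t^{(j)}(s-y),\qquad|\varphi(y)|+|\varphi'(y)|\le Ce^{-\mu s}e^{\mu y}.
\]
By Proposition \ref{on F}(ii) it is bounded by $Ce^{-\mu s}e^{-\ell}$, with $C$ independent of $\ell$. Hence
\[
\limsup_{m,n\to\infty}\ \sup_t\|\Omega_m(\cdot,t)-\Omega_n(\cdot,t)\|_{X_a}\le Ce^{-\ell},
\]
and we let $\ell\to\infty$.
\end{proof}

\section{Hankel operators and shifts\label{HO}}

If $f\in L^1(\R_+)$, then $\HH(f)$ is compact on $L^1(\R_+)$ and on $L^2(\R_+)$. This follows from (\ref{young}), because the exponentials $e^{-jy}$, $j\ge1$, span a dense subspace of $L^1(\R_+)$ and give operators of rank one.

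\begin{theorem}[Nonnegativity implies invertibility]\label{shift}
Let $\omega$ be a real function on $\R$ that is bounded and integrable on every $(a,\infty)$, and let $\HH_x=\HH(\omega(x+\cdot))$. If $1+\HH_x\ge0$ on $L^2(\R_+)$ for all real $x$, then every $1+\HH_x$ is invertible on $L^1(\R_+)$ and on $L^\infty(\R_+)$.
\end{theorem}

\begin{proof}
The operator on $L^\infty$ is the adjoint of the one on $L^1$. By the Fredholm alternative it is enough to show that $f\in L^1$ and $\HH_xf=-f$ imply $f=0$. By (\ref{young}) such an $f$ is bounded, hence in $L^2$. Extend it by zero to $\R$ and put
\[
f_\alpha=f(\cdot-\alpha)\quad(\alpha\ge0),\qquad h(y)=\int_0^\infty\omega(x+y+z)f(z)\,dz\quad(y\in\R).
\]
Then $h=-f$ on $\R_+$, and for every real $\beta$
\begin{equation}
(\HH_{x-\beta}f_\alpha)(y)=h(y+\alpha-\beta),\qquad y>0.\label{shifted}
\end{equation}
Taking $\beta=2\alpha$ gives $\langle(1+\HH_{x-2\alpha})f_\alpha,f_\alpha\rangle=\langle f+h,f\rangle=0$. The operator $1+\HH_{x-2\alpha}$ is nonnegative, so it annihilates $f_\alpha$. This says that $h=-f$ almost everywhere on $(-\alpha,\infty)$, and thus on $\R$, as $\alpha$ is arbitrary.

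Now (\ref{shifted}) with $\beta=1$ gives $\HH_{x-1}f_\alpha=-f_{1-\alpha}$ for $0\le\alpha\le1$. So the compact operator $\HH_{x-1}^2$ fixes all these $f_\alpha$. If $f\neq0$ they are linearly independent, because their supports have different left endpoints. This is impossible.
\end{proof}

\section{Proof of the Main Theorem\label{main}}

\begin{theorem}[Convergence of smooth solutions]\label{stability}
If $(v_n)$ is admissible, then $\partial_tU_n$ and $\partial_x^jU_n$, $0\le j\le3$, converge uniformly on compact subsets of $\R\times\R_+$. In particular, $\lim U_n$ is a classical solution of the KdV equation.
\end{theorem}

\begin{proof}
In this proof convergence is uniform for $(x,t)$ in a given compact subset of $\R\times\R_+$. Every term of each sequence is norm continuous in $(x,t)$, so convergent sequences are uniformly bounded and may be multiplied. Put
\[
\HH_n^{(i)}=\HH\big(\partial_x^i\Omega_n(x+\cdot,t)\big),\qquad\HH_n=\HH_n^{(0)},\qquad\HH=\HH(\Omega(x+\cdot,t)).
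\]
By (\ref{young}) and Proposition \ref{on Omega}, $\HH_n^{(i)}$ converges in norm on each $L^p$ if $i\le2$, and as an operator from $L^1$ to $L^\infty$ if $i\le4$.

For $f\in L^1\cap L^2(\R_+)$, (\ref{Omega}) and $|R_n|\le1$ give
\[
\langle\HH_nf,f\rangle=\frac1\pi\int_\R R_n(k)e^{i(8k^3t+2kx)}\widehat f(k)^2dk+2\sum_\nu c_\nu e^{8\kappa_\nu^3t-2\kappa_\nu x}\widehat f(i\kappa_\nu)^2\ge-\|f\|_2^2 ,
\]
since $\widehat f(i\kappa_\nu)$ is real. Hence $1+\HH\ge0$ for all $x\in\R$ and $t>0$. By Theorem \ref{shift}, $1+\HH$ is invertible on $L^1$ and on $L^\infty$. It is norm continuous in $(x,t)$, so its inverse is bounded on the compact set. Therefore $(1+\HH_n)^{-1}$ exists for large $n$ and converges in norm on both spaces.

Write $B_n=B_n(x,\cdot,t)$ and differentiate (\ref{March}) $j$ times:
\begin{equation}
\partial_x^jB_n=-(1+\HH_n)^{-1}\Big[\partial_x^j\Omega_n(x+\cdot,t)+\sum_{i=1}^j\binom ji\HH_n^{(i)}\partial_x^{j-i}B_n\Big].\label{Leibniz}
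\end{equation}
The cases $j=0,1$ show that $B_n$ and $\partial_xB_n$ converge in $L^1$. It follows by induction that $\partial_x^jB_n$ converges in $L^\infty$ for $j=0,\dots,4$. Indeed, a term with $i\le2$ converges by the induction hypothesis, since $\HH_n^{(i)}$ converges on $L^\infty$. In a term with $i\ge3$ we have $j-i\le1$, and we use the convergence of $\HH_n^{(i)}$ from $L^1$ to $L^\infty$.

The functions $\partial_x^jB_n$ are continuous in $y\ge0$, so they converge at $y=0$. By (\ref{recover}), $\partial_x^jU_n$ converges for $j\le3$. Then so does $\partial_tU_n=6U_n\partial_xU_n-\partial_x^3U_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MainThm}]
Let the sequence $(b_n)$ be constant or tend to $-\infty$. Choose real $v_n\in C_c^\infty(\R)$ with
\begin{equation}
\|v_n-q_{b_n}\|_{L^1_{5/4}(\R)}\le2^{-n}.\label{approx}
\end{equation}
Any such sequence is admissible. Indeed, $\rho=\sum_n|v_n-q_{b_n}|$ is in $L^1_{5/4}(\R)$, so $v_n-q_{b_n}\to0$ almost everywhere, while $|v_n|\le|q|+\rho$ and $\max(-v_n,0)\le\max(-q,0)+\rho$.

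First take $b_n=b$. By Theorem \ref{stability}, $U_n$ converges locally uniformly to a classical solution. Since $v_n\to q_b$ in $H^{-1}(\R)$, this solution is $u_b$.

Now let $b_n\to-\infty$. By what was just proved, we can choose $v_n$ so that (\ref{approx}) holds and also
\[
|U_n-u_{b_n}|\le1/n\quad\text{on }[-n,n]\times[1/n,n].
\]
By Theorem \ref{stability}, $U_n$ converges locally uniformly to a classical solution $u$, and hence so does $u_{b_n}$. The limit does not depend on $(b_n)$, since two such sequences can be interlaced. This proves (\ref{convergence}), which determines $u$ uniquely.
\end{proof}

The same argument gives two further statements.

\begin{theorem}\label{smoothing}
If in Theorem \ref{MainThm} $N\ge m/2-1/4$ for an integer $m\ge3$, then $u$ has $m$ continuous $x$-derivatives on $\R\times\R_+$.
\end{theorem}

\begin{proof}
Replace $5/4$ by $m/2-1/4$ throughout, and let the two sums in (\ref{norm}) run to $m-1$ and $m+1$. Then (\ref{E}) still follows from (\ref{Ai}). Use (\ref{Leibniz}) for $j\le m+1$, noting that either $i\le m-1$ or $j-i\le1$.
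\end{proof}

In the next statement $\Omega$ is the limiting kernel for the last sequence $(v_n)$ in the proof of Theorem \ref{MainThm}.

\begin{theorem}\label{complement}
In Theorem \ref{MainThm}, $\int_0^xu(s,t)\,ds\to\int_0^xq(s)\,ds$ as $t\to0+$, locally uniformly in $x$. Moreover, $u=-2\partial_x^2\log\tau$, where $\tau>0$ is the Fredholm determinant
\[
\tau(x,t)=1+\sum_{m\ge1}\frac1{m!}\int_{\R_+^m}\det\big[\Omega(x+y_i+y_j,t)\big]_{i,j=1}^m\,dy .
\]
\end{theorem}

\begin{proof}
Put $f^*(s)=\sup_{r\ge s}|f(r)|$ and $\|f\|_{Y_a}=f^*(a)+\int_a^\infty f^*$. By scaling, uniformly in $0<t\le T$,
\[
|E_t(x)|\le C\min(1,e^{-x})\quad(x\in\R),\qquad|A_t(x)|+|A_t'(x)|\le Ce^{-\mu x}\quad(x\ge1).
\]
In particular $\|E_t(\cdot-y)\|_{Y_a}\le C(1+|y|)$. The proof of Proposition \ref{on Omega}, with $j=0$ and $\ell\ge1-a$, now shows that $\Omega_n(\cdot,t)$ is Cauchy in $Y_a$ uniformly in $0<t\le T$. By continuity of each $\Omega_n$ we may include $t=0$.

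This norm dominates those of $L^1(a,\infty)$ and $L^\infty(a,\infty)$. So the case $j=0$ in the proof of Theorem \ref{stability} shows that $B_n(x,0,t)$ converges locally uniformly on $\R\times[0,\infty)$ to a continuous function $w$. We have $u=-\partial_xw$ for $t>0$, and $w(x,0)=\int_x^\infty q$ by (\ref{Volterra}). The first claim follows.

The entries in the $i$th row of the determinant are bounded by $\Omega^*(x+y_i,t)$. By Hadamard's inequality, the $m$th term of $\tau$ comes from an $m$-linear form on $Y_x$ of norm at most $m^{m/2}/m!$. Hence the series converges, $\tau_n\to\tau$ pointwise, and $\tau\to1$ as $x\to+\infty$. The classical Dyson formula \cite{Dyson} for Schwartz potentials says that $2\partial_x\log\tau_n=B_n(x,0,t)$. Integrating it and passing to the limit gives
\[
\tau(x',t)=\tau(x,t)\exp\Big(\frac12\int_x^{x'}w(s,t)\,ds\Big).
\]
Taking $x'$ large shows that $\tau>0$, and then $2\partial_x\log\tau=w$.
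\end{proof}

\section{Conclusions\label{conclusions}}

The two hypotheses play separate roles. Condition (\ref{cond1}) is used only to bound the numbers $\kappa_\nu$ uniformly. The exponent in (\ref{cond2}) is dictated by (\ref{E}). For $N=5/2$, Theorem \ref{smoothing} gives five continuous $x$-derivatives, where \cite{GR20} gives three.

The exponent $5/4$ is the exact order of growth of $\Ai'''$. For $N<5/4$ the linear functional $q\mapsto\partial_x^3(A_t*q)(0)$ is therefore unbounded on $L^1_N(\R_+)$. This suggests that $5/4$ is optimal for KdV as well, but we have not proved it.

The determinant in Theorem \ref{complement} is defined by Fredholm's series. We neither use nor recover the trace norm estimates of \cite{GR18,GR20}.

\end{document}
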